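\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\DAWG}{\mathsf{DAWG}}
\newcommand{\ST}{\mathsf{STree}}
\newcommand{\Substr}{\mathsf{Substr}}
\newcommand{\EndPos}{\mathsf{EndPos}}
\newcommand{\name}{\mathsf{name}}
\newcommand{\rev}[1]{\hat{#1}}
\newcommand{\Vd}{\mathsf{V_D}}
\newcommand{\Ed}{\mathsf{E_D}}
\newcommand{\Ld}{\mathsf{L_D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\arc}[1]{\xrightarrow{\,#1\,}}

\title{Linear-time Construction of DAWGs for Integer Alphabets\\
by Naming and Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
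\maketitle

\begin{abstract}
The \emph{directed acyclic word graph} (\emph{DAWG}) of a string $y$ of length
$n$ is a linear-size automaton whose nodes are the classes of substrings with
equal sets of ending positions. Fujishige et al.\ proved that the edge-sorted
DAWG and its suffix links can be constructed in $O(n)$ time and space over an
integer alphabet of polynomial size. We give a shorter proof. Each node is named
by two integers, its first ending position and its number of occurrences. Under
these names, every node, edge and suffix link is given by an explicit formula on
the suffix trees of $y$ and its reversal, and radix sorting assembles the graph.
The proof uses neither the suffix links nor the Weiner links of a suffix tree,
needs no amortized analysis, and assumes no bound on the size of the DAWG. We
then show that the suffix tree of $y$ alone suffices, and obtain the linear-time
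construction of \emph{affix trees} as a corollary.
\end{abstract}

\section{Introduction}

\subsection{DAWG construction for integer alphabets}

The DAWG of a string $y$, introduced by Blumer et al.~\cite{Blumer85}, is a text
index obtained by identifying substrings that end at the same positions of $y$.
Their online algorithm builds it in $O(n\log\sigma)$ time, where $n=|y|$ and
$\sigma$ is the alphabet size. For integer alphabets of polynomial size this is
$O(n\log n)$, whereas suffix trees can be built in $O(n)$ time~\cite{Farach00}.
Fujishige, Tsujimaru, Inenaga, Bannai and Takeda~\cite{Fujishige23} showed that
$O(n)$ time suffices for the DAWG too, with sorted edges and with suffix links.
Their paper contains two proofs.

The main one starts from the suffix tree of $y$ and its suffix links. It inserts
a node for the longest string of each class, using three lemmas on the position
of these nodes. It then cuts chains of suffix links into blocks, derives edges
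and links from the blocks, and bounds the cost by amortization.

The other proof, which they describe as folklore, is the simplest earlier one
that we know. It starts from the suffix tree of the reversed string $\rev y$ and
its suffix links. The Weiner links of this tree are the edges of
$\DAWG(y)$~\cite{Blumer85,Chen85}. The explicit ones are reversed suffix links,
and the implicit ones are found by climbing the tree from each explicit one,
which is justified by a structural property of Weiner links~\cite{Fischer15}.
The climbs take linear time because the DAWG has $O(n)$ edges~\cite{Blumer85},
and a radix sort finishes the construction.

\subsubsection{Our Contributions}

We prove the same theorem without searching for the endpoints of any edge. We
compute the \emph{names} of the endpoints by arithmetic, and let the radix sort,
which both earlier proofs already perform, bring equal names together. The whole
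proof is Section~\ref{sec:main}. Its only imported result on strings is the
linear-time construction of a plain suffix tree, applied to $y$ and to $\rev y$.
The linear size of the DAWG comes out as a by-product.
Table~\ref{tab:compare} compares the proofs; we make no claim about practical
speed.

\begin{table}[ht]
\centering\small
\caption{Ingredients of the $O(n)$-time constructions of $\DAWG(y)$.}
\label{tab:compare}
\medskip
\begin{tabular}{|l||l|c|c|l|}\hline
 & suffix trees & their suffix & DAWG size & edges found by\\
 & of & links needed & bound cited & \\ \hline\hline
\cite[Section 4]{Fujishige23} & $y$ & yes & yes & blocks of suffix link chains\\ \hline
folklore \cite[Section 3]{Fujishige23} & $\rev y$ & yes & yes & climbing from Weiner links\\ \hline
Section~\ref{sec:main} & $y$ and $\rev y$ & no & no & two formulas\\ \hline
Section~\ref{sec:forward} & $y$ & no & no & the same two formulas\\ \hline
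\end{tabular}
\end{table}

The main construction of~\cite{Fujishige23} has two features beyond the
statement of the theorem: it needs no suffix tree of $\rev y$, and it can be
modified to build affix trees. Sections~\ref{sec:forward} and~\ref{sec:affix}
recover both. Neither section is needed for the theorem itself.

\subsubsection{Other related work}

Several of our ingredients are old. Our names rest on the fact that intersecting
sets of ending positions are nested~\cite{Blumer85}. Tests based on occurrence
counts and positions have been used to merge suffix tree nodes into compact
DAWGs, notably by Narisawa et al.~\cite{Narisawa17}; see
also~\cite[Section~7.7]{Gusfield97}. Tsuruzono et al.~\cite{Tsuruzono26}
assemble a compact DAWG by sorting canonical keys of edge endpoints, which they
find by following Weiner links. That the suffix links of $\DAWG(y)$ form the
suffix tree of $\rev y$ is classical~\cite{Blumer85,Chen85}, and we reprove it in
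a few lines. The heads and tails of Section~\ref{sec:forward} are McCreight's
heads~\cite{McCreight76} and Ukkonen's active points~\cite{Ukkonen95}. What we
have not found elsewhere is the use of such names to read all edges of the
uncompacted DAWG directly off the suffix tree.

\section{Preliminaries}

\subsection{Strings}

The input is a string $y=y[1..n]$, $n\ge1$, over the alphabet $[1,n^c]$ for a
constant $c$. It may, but need not, end with a unique character. We write
$\Substr(y)$ for its set of substrings, including the empty string
$\varepsilon$, and $\rev x$ for the reversal of a string $x$. We set
$y[i..j]=\varepsilon$ when $i>j$. For $x\in\Substr(y)$, let
\[
\EndPos(x)=\{j\in[0,n]\mid x\text{ is a suffix of }y[1..j]\},
\qquad e(x)=\min\EndPos(x).
\]
The class $[x]$ consists of all substrings $z$ with $\EndPos(z)=\EndPos(x)$.

We work on the word RAM and count space in words. In this model, $O(n)$ tuples
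of $O(1)$ integers from $[0,n^{O(1)}]$ can be radix sorted in $O(n)$ time and
space.

\subsection{Suffix trees and DAWGs}

\begin{definition}
$\DAWG(y)$ has the following nodes, edges and suffix links, where $a$ and $b$
are characters:
\begin{align*}
\Vd&=\{[x]\mid x\in\Substr(y)\},\\
\Ed&=\{([x],b,[xb])\mid xb\in\Substr(y)\},\\
\Ld&=\{([ax],a,[x])\mid ax\in\Substr(y),\ [ax]\ne[x]\}.
\end{align*}
It is \emph{edge-sorted} if each node lists its out-edges in order of their
labels.
\end{definition}

\begin{definition}\label{def:st}
The suffix tree $\ST(s)$ is the compacted trie of the suffixes of $s$, with
every suffix kept as a node. Thus a substring $x$ of $s$ is a node iff no
character follows every occurrence of $x$ in $s$. The \emph{locus} of a
substring is the shortest node having it as a prefix. A node $x$ has one
out-edge for each character $b$ such that $xb$ occurs in $s$; this edge begins
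with $b$ and leads to the locus of $xb$.
\end{definition}

Every node is a suffix or has at least two children, so there are at most
$2|s|+1$ nodes. Each node stores its length, and edge labels are stored as
intervals of $s$.

\begin{theorem}[\cite{Farach00}]\label{thm:st}
For a string $s$ of length $n$ over an integer alphabet of polynomial size,
$\ST(s)$ can be constructed in $O(n)$ time and space.
\end{theorem}

This is usually stated for $s\$$, where $\$$ is a new character. Erasing $\$$
and contracting the edges whose labels become empty gives our form.

\section{Constructing $\DAWG(y)$ from $\ST(y)$ and $\ST(\rev y)$ in $O(n)$ Time}
\label{sec:main}

For $x\in\Substr(y)$, define
\[
\name(x)=\bigl(e(x),\,|\EndPos(x)|\bigr).
\]

\begin{lemma}\label{lem:name}
For $x,z\in\Substr(y)$, we have $[x]=[z]$ iff $\name(x)=\name(z)$.
\end{lemma}
\begin{proof}
The name depends only on $\EndPos$. Conversely, if $e(x)=e(z)$, then one of
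$x,z$ is a suffix of the other, so one of $\EndPos(x),\EndPos(z)$ contains the
other. Nested sets of the same size are equal.
\end{proof}

We therefore identify each node of $\DAWG(y)$ with its name. Let $F=\ST(y)$ and
$B=\ST(\rev y)$. For $0\le i\le n$, put the \emph{mark} $i$ on the node
$y[i+1..n]$ of $F$, and on the node of $B$ that is the reversal of $y[1..i]$.
For a node $w$ of either tree, let $m(w)$ be the smallest mark and $k(w)$ the
number of marks in the subtree rooted at $w$.

The marks in the subtree of the locus of $x$ in $F$ are the numbers $j-|x|$ with
$j\in\EndPos(x)$. Those in the subtree of the locus of $\rev x$ in $B$ are the
elements of $\EndPos(x)$. Hence
\begin{align}
\name(x)&=(m(w)+|x|,\ k(w)) &&\text{if $w$ is the locus of $x$ in $F$,}\label{eq:F}\\
\name(x)&=(m(w),\ k(w)) &&\text{if $w$ is the locus of $\rev x$ in $B$.}\label{eq:B}
\end{align}
The algorithm consists of four rules.
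\begin{enumerate}
\item[(R1)] For each node $w$ of $B$, output the node $(m(w),k(w))$.
\item[(R2)] For each edge of $B$ from $u$ to $w$, beginning with $a$, output the
suffix link
\[(m(w),k(w))\arc{a}(m(u),k(u)).\]
\item[(R3)] For each edge of $F$ from $u$ to $w$, beginning with $b$, output the
edge
\[(m(u)+|u|,\ k(u))\arc{b}(m(w)+|u|+1,\ k(w)).\]
\item[(R4)] For each node $(j,r)$ with $j<n$ that received no out-edge in (R3),
output the edge
\[(j,r)\arc{y[j+1]}(j+1,r).\]
\end{enumerate}

\begin{lemma}\label{lem:rules}
Up to repetitions, (R1) outputs $\Vd$, (R2) outputs $\Ld$, and (R3) and (R4)
together output $\Ed$.
\end{lemma}
\begin{proof}
\emph{Nodes.} Every reversed substring has a locus in $B$, and every node of $B$
is its own locus. Apply~\eqref{eq:B}.

\emph{Suffix links.} Let $ax\in\Substr(y)$. Then $[ax]\ne[x]$ iff $a$ does not
precede every occurrence of $x$. Since $a$ precedes at least one, this holds iff
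$\rev x$ is a node of $B$. So the pairs $(a,x)$ in the definition of $\Ld$
correspond to the edges of $B$, namely to the edge from $\rev x$ to the locus of
$\rev xa$. Apply~\eqref{eq:B} to $x$ and $ax$.

\emph{Edges.} Let $\name(x)=(j,r)$. Whether $x$ is a node of $F$ depends only on
$\EndPos(x)$, so either all members of $[x]$ are nodes of $F$ or none is.

If all are, then by~\eqref{eq:F} rule (R3) gives $[x]$ exactly its out-edges in
$\Ed$. When $j<n$ there is at least one, labeled $y[j+1]$, so (R4) adds nothing.

If none is, then (R3) gives $[x]$ no out-edge, and one character $b$ follows
every occurrence of $x$. Thus $j<n$, $b=y[j+1]$, and $\EndPos(xb)$ is
$\EndPos(x)$ shifted by one. The only out-edge of $[x]$ is therefore the one in
(R4).
\end{proof}

\begin{theorem}[first proved in \cite{Fujishige23}]\label{thm:main}
For a string $y$ of length $n$ over an integer alphabet of polynomial size, the
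edge-sorted $\DAWG(y)$ and its suffix links $\Ld$ can be constructed in $O(n)$
time and space.
\end{theorem}
\begin{proof}
Build $F$ and $B$ by Theorem~\ref{thm:st}, and compute $m$ and $k$ bottom-up.
Each rule outputs at most one tuple per node or edge of a tree, so there are
$O(n)$ tuples. The nodes to which (R4) applies are found by radix sorting the
output of (R1) together with the sources from (R3). Once all tuples are listed,
radix sort all occurrences of names, create one record per distinct name, and
replace each occurrence by a pointer to its record. Finally, radix sort the
edges by source and label and the suffix links by target and label, and drop
repetitions. By Lemmas~\ref{lem:name} and~\ref{lem:rules}, the result is the
edge-sorted $\DAWG(y)$ with its suffix links.
\end{proof}

\begin{example}
Let $y=\mathtt{abab}$. The nodes $\varepsilon$, $\mathtt a$, $\mathtt{ba}$,
$\mathtt{aba}$, $\mathtt{baba}$ of $B$ give the names $(0,5)$, $(1,2)$, $(2,2)$,
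$(3,1)$, $(4,1)$. Rule (R2) gives the suffix links
\[
(1,2)\arc{\mathtt a}(0,5),\quad (2,2)\arc{\mathtt b}(0,5),\quad
(3,1)\arc{\mathtt b}(1,2),\quad (4,1)\arc{\mathtt b}(2,2).
\]
In (R3), the two edges leaving the root of $F$ give $(0,5)\arc{\mathtt a}(1,2)$
and $(0,5)\arc{\mathtt b}(2,2)$. The edges from $\mathtt{ab}$ to $\mathtt{abab}$
and from $\mathtt b$ to $\mathtt{bab}$ both give $(2,2)\arc{\mathtt a}(3,1)$.
Rule (R4) adds $(1,2)\arc{\mathtt b}(2,2)$ and $(3,1)\arc{\mathtt b}(4,1)$.
\end{example}

\begin{remark*}
Counting the tuples shows that $\DAWG(y)$ has at most $2n+1$ nodes and $4n+1$
edges. Also, since (R2) copies the edges of $B$, Theorem~\ref{thm:main} applied
to $\rev s$ builds $\ST(s)$. Every proof of the theorem thus contains or cites a
linear-time suffix tree construction.
\end{remark*}

\section{Constructing $\DAWG(y)$ from $\ST(y)$ Alone in $O(n)$ Time}
\label{sec:forward}

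The tree $B$ served only to list the nodes and the suffix links. We now list
them from $F$.

For $1\le j\le n$, let the \emph{tail} $t_j$ be the longest suffix of $y[1..j]$
with $e(t_j)<j$. It exists because $e(\varepsilon)=0$, and it is a proper suffix
because $e(y[1..j])=j$. By definition,
\begin{equation}\label{eq:col}
e(x)=j\quad\Longleftrightarrow\quad
x\text{ is a suffix of $y[1..j]$ longer than }t_j .
\end{equation}
Let $\R$ consist of the longest member of each class. A substring $x$ lies
outside $\R$ iff $[ax]=[x]$ for some character $a$, that is, iff some character
precedes every occurrence of $x$.

\begin{lemma}\label{lem:R}
$\R$ consists of the prefixes of $y$ and the tails. Let $x\in\R$ be non-empty
and $j=e(x)$. Let $z$ be the longest string of $\R$ with $e(z)=j$ and $|z|<|x|$,
or $z=t_j$ if there is none. Then the unique suffix link leaving $[x]$ is
$([x],\,y[j-|z|],\,[z])$.
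\end{lemma}
\begin{proof}
A prefix of $y$ has an occurrence preceded by nothing, so it lies in $\R$. If
$at_j$ is a suffix of $y[1..j]$, then $e(at_j)=j>e(t_j)$. So $a$ precedes some
but not all occurrences of $t_j$, and $t_j\in\R$. Conversely, if $v\in\R$ is not
a prefix of $y$, then $av$ and $bv$ occur in $y$ for two distinct characters
$a,b$. They cannot end at the same position, so we may assume $e(av)<e(bv)=i$.
Then $e(v)<i$, and $v=t_i$ by~\eqref{eq:col}.

For the last claim, \eqref{eq:col} and $t_j\in\R$ show that $z$ is the longest
proper suffix of $x$ in $\R$. Deleting the first character of a string changes
its class iff the result lies in $\R$. Hence $[x]$ consists of the suffixes of
$x$ longer than $z$, and its only suffix link comes from its shortest member
$y[j-|z|]z$.
\end{proof}

\begin{lemma}\label{lem:tails}
Given $F$, the loci and lengths of all prefixes of $y$ and all tails can be
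computed in $O(n)$ time.
\end{lemma}
\begin{proof}
Represent a substring by its locus and its length. Deleting the last character
takes constant time, since the locus either stays or moves to its parent.
Starting from the node $y$, this gives all prefixes.

For $1\le i\le n$, let the \emph{head} $h_i$ be the longest prefix of
$y[i+1..n]$ that also has an occurrence starting before position $i+1$.
By~\eqref{eq:F}, it is the first node $u$ with $m(u)<i$ on the path from the
node marked $i$ to the root. The nodes before it on this path have $m=i$, so
finding all heads takes $O(n)$ time.

We claim that $t_j$ is the longest of the following candidates:
\begin{itemize}
\item the heads $h_i$ with $i+|h_i|=j$;
\item $t_{j+1}$ without its last character, if $j<n$ and $t_{j+1}\ne\varepsilon$.
\end{itemize}
Each candidate is a suffix of $y[1..j]$ that also ends before $j$, so none is
longer than $t_j$. Write $t_j=y[i+1..j]$, where $i\ge1$. Then $t_j$ is a prefix
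of $h_i$. If $t_j=h_i$, it is a candidate of the first kind. Otherwise
$t_jy[j+1]$ is a prefix of $h_i$ and so also ends before $j+1$. Then
$|t_{j+1}|>|t_j|$, and the second kind of candidate has length at least $|t_j|$.
This proves the claim. Bucketing the heads by $i+|h_i|$ now lets us compute
$t_n,\dots,t_1$ in $O(n)$ time.
\end{proof}

\begin{theorem}\label{thm:forward}
Given $y$ and $\ST(y)$, without suffix links, the structure of
Theorem~\ref{thm:main} can be obtained in $O(n)$ time and space without building
another suffix tree.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:tails} and~\eqref{eq:F} give the name and length of every prefix
and tail $x$. Radix sort these strings by $(e(x),|x|)$, which determines $x$,
and drop repetitions. By Lemma~\ref{lem:R}, this lists $\R$ and hence $\Vd$. The
string $z$ of that lemma is the predecessor of $x$ in the list if it has the
same value of $e$, and is $t_{e(x)}$ otherwise. This gives $\Ld$. Apply (R3) and
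(R4), and finish as in Theorem~\ref{thm:main}.
\end{proof}

\section{Constructing Affix Trees in $O(n)$ Time}\label{sec:affix}

Let $\A$ be the union of $\R$ and the node set of $F$. The \emph{affix
tree}~\cite{Stoye00} of $y$, in the form used in~\cite{Fujishige23}, has node
set $\A$. Each non-empty $x\in\A$ receives a forward edge from its longest
proper prefix in $\A$, and a backward edge from its longest proper suffix in
$\A$. The label is the remaining part of $x$, reversed in the backward case.

\begin{corollary}[first proved in \cite{Fujishige23}]
The edge-sorted affix tree of $y$ can be constructed in $O(n)$ time and space.
\end{corollary}
\begin{proof}
List $\A$ as in Section~\ref{sec:forward}, representing $x$ by $(e(x),|x|)$.
This set contains all heads and tails. Sort it by $(e(x),|x|)$.
By~\eqref{eq:col}, the backward edge into $x$ comes from its predecessor if that
has the same value of $e$, and from $t_{e(x)}$ otherwise.

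Next let $i(x)=e(x)-|x|$. The substrings with $i(x)=0$ are the prefixes of $y$.
Those with $i(x)=i\ge1$ are the prefixes of $y[i+1..n]$ longer than $h_i$. So
after sorting $\A$ by $(i(x),|x|)$, the forward edge into $x$ comes from its
predecessor if that has the same value of $i$, and from $h_{i(x)}$ otherwise.
Each label is read from an interval of the first occurrence of $x$. Radix
sorting by source and first character orders the edges of both kinds.
\end{proof}

\section{Conclusions}

The linear-time construction of DAWGs over integer alphabets follows from one
observation, that a class is determined by its first ending position and its
number of occurrences, together with four rules and radix sorting. The tree of
the reversed string can be replaced by a backward scan, which also yields affix
trees. The algorithm of~\cite{Fujishige23} for minimal absent words uses only
the edge-sorted DAWG and its suffix links, so it runs unchanged on the output of
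either construction.

\end{document}
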